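\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\OO{{\mathcal O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Bergweiler's theorems on entire solutions of linear
$q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergweiler determined the asymptotics of the Taylor coefficients and the
maximum modulus of transcendental entire solutions of linear $q$-difference
equations, and gave a condition under which the zeros are asymptotic to
finitely many geometric progressions. We give a short proof of all three
results, with the same error terms. It uses only the maximum term of a power
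series and elementary function theory.
\end{abstract}

\section{Introduction and main results}\label{intro}
Let $q\in\C$ with $0<|q|<1$, and let $a_0,\dots,a_m$ and $b$ be polynomials
with $a_0\not\equiv0$. We are concerned with the linear $q$-difference equation
\begin{equation}\label{eq}
\sum_{j=0}^m a_j(z)f(q^jz)=b(z).
\end{equation}
Throughout, $f(z)=\sum_{n=0}^\infty\alpha_nz^n$ is a transcendental entire
solution.

For the early theory of such equations we refer to Adams~\cite{Adams}. The
growth of $f$ was studied by Ramis~\cite{Ramis} and by Bergweiler, Ishizaki and
Yanagihara~\cite{BIY}. Bergweiler and Hayman~\cite{BH} found the asymptotics of
the coefficients and the zeros under a restriction on the Newton-Puiseux
diagram, and Bergweiler~\cite{B} treated arbitrary diagrams. Our purpose is to
give a simpler proof of the three theorems of~\cite{B}.

We follow the notation of that paper as far as possible. Write
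$a_j(z)=\sum_i a_{j,i}z^i$, put $d(j):=\deg a_j$ and let
\[
S:=\{(j,i)\colon a_{j,i}\neq0\}.
\]
The \emph{Newton-Puiseux diagram} is the convex hull of the union of the
quadrants $[j,\infty)\times(-\infty,i]$ with $(j,i)\in S$. Denote its vertices
by $(j_k,d(j_k))$, where $0=j_0<\dots<j_K$. For $1\leq k\leq K$ let $\sigma_k$
be the slope of the edge from $(j_{k-1},d(j_{k-1}))$ to $(j_k,d(j_k))$, and let
$S_k$ be the set of points of $S$ on this edge. These slopes are positive and
distinct. By \cite[Theorem~1.2]{BIY} (see also \cite[Theorem~4.8]{Ramis}), one
of them governs the maximum modulus of~$f$:
\begin{equation}\label{rough}
\log M(r,f)\sim\frac{\sigma_k}{-2\log|q|}(\log r)^2
\quad\text{as } r\to\infty.
\end{equation}
We quote this only to fix the index $k$; it will be proved again below. Put
\[
M:=d(j_k)-d(j_{k-1}),\qquad N:=j_k-j_{k-1},
\]
so that $\sigma_k=M/N$. Fix $\rho$ with $\rho^{2M}=q$ and put
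$c_{j,i}:=a_{j,i}\rho^{Ni^2}q^{-ji}$. The \emph{characteristic polynomial}
\begin{equation}\label{char}
P_k(z):=\sum_{(j,i)\in S_k}c_{j,i}\,z^{i-d(j_{k-1})}
\end{equation}
has degree $M$ and does not vanish at $0$. Hence
\begin{equation}\label{factor}
P_k(z)=P_k(0)\prod_{j=1}^l(1-\lambda_jz)^{m_j}
\end{equation}
with distinct $\lambda_1,\dots,\lambda_l\in\C\setminus\{0\}$ and
$m_1,\dots,m_l\in\N$. The restriction in~\cite{BH} is that $S_k$ has only two
points. The following results are Theorems~1.1--1.3 of~\cite{B}.

\begin{theorem}\label{coeff}
There is $\mu\in\{|\lambda_1|,\dots,|\lambda_l|\}$ such that, with
$J:=\{j\colon|\lambda_j|=\mu\}$,
\begin{equation}\label{asymp}
\alpha_n\rho^{-Nn^2}=\sum_{j\in J}Q_j(n)\lambda_j^n+\OO(\delta^n)
\quad\text{as } n\to\infty.
\end{equation}
Here the $Q_j$ are polynomials, not all zero, with $\deg Q_j\leq m_j-1$, and
$\delta$ is any number in $(0,\mu)$ such that
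\begin{equation}\label{delta}
\delta>|\rho|^2\mu
\quad\text{and}\quad
\delta>|\lambda_j|\ \text{ whenever } |\lambda_j|<\mu.
\end{equation}
\end{theorem}

\begin{theorem}\label{zeros}
Suppose that $L\in\N$ satisfies $\lambda_i^{LM}=\lambda_j^{LM}$ for all
$i,j\in J$. Then the zeros of $f$, counted with multiplicity, can be arranged
in $LM$ sequences $(z_{n,t})_{n\in\N}$, $1\leq t\leq LM$, such that
\begin{equation}\label{z1}
z_{n,t}\sim A_tq^{-LNn}\quad\text{as } n\to\infty,
\end{equation}
with constants $A_t\neq0$. If $m_j=1$ for all $j\in J$, then
\begin{equation}\label{z2}
z_{n,t}=A_tq^{-LNn}\bigl(1+\OO((\delta/\mu)^n)\bigr)
\end{equation}
for every $\delta$ as in Theorem~{\rm\ref{coeff}}.
\end{theorem}

\begin{theorem}\label{growth}
Put $\kappa:=\max_{j\in J}\deg Q_j$. Then, as $r\to\infty$,
\begin{equation}\label{fine}
\log M(r,f)=\frac{\sigma_k}{-2\log|q|}(\log\mu r)^2+\kappa\log\log r+\OO(1).
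\end{equation}
\end{theorem}

We have corrected one slip in the statements. In the arXiv version
of~\cite{B} the $\lambda_j$ are introduced as the roots of~\eqref{char}, but
they have to be the reciprocals of the roots, as in~\eqref{factor}. For
instance, if $\rho^2=q$, then $\sum_{n\geq0}2^n\rho^{n^2}z^n$ solves
$f(z)-2\rho zf(qz)=1$, and here $P_1(z)=1-2z$.

In~\cite{B}, Theorem~\ref{coeff} is derived from~\eqref{rough}, a coefficient
formula of Juneja, Kapoor and Bajpai~\cite{JKB}, and a theorem of Agarwal and
Pituk~\cite{AP} and of Bodine and Lutz~\cite{BL} on perturbed recurrences. The
last of these must first be extended to recurrences whose outer coefficients
tend to zero. Theorem~\ref{zeros} is obtained from a factorization into theta
functions, Jacobi's triple product identity and lower bounds for the factors.
Multiple roots require a separate study of the zeros of derivatives of infinite
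products.

We need none of these tools. In Section~\ref{sec-coeff} we apply the recurrence
for the $\alpha_n$ at the index of the maximum term. Since this index is
monotone, it selects a single edge of the diagram, and it follows that
$Y(z)=\sum\alpha_n\rho^{-Nn^2}z^n$ has a finite, positive radius of convergence.
As $P_kY$ converges in a larger disk, \eqref{asymp} can be read off from the
poles of~$Y$. Theorems~\ref{growth} and~\ref{zeros} then follow in
Sections~\ref{sec-growth} and~\ref{sec-zeros} from one rescaling of $f$ to a
fixed annulus, which treats simple and multiple roots alike.

The devices themselves are not new. The use of the central index together with
a Newton diagram comes from the Wiman-Valiron theory of differential
equations~\cite{Valiron}; for a $q$-analogue of that theory see Wen and
Ye~\cite{WY}. Isolating a dominant term of the recurrence is also the idea
behind \cite[Lemma~2]{BH} and \cite[Lemma~2.2]{B}. The series $Y$ is a
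$q$-Borel transform of $f$, and statements like Lemma~\ref{radius} belong to
the $q$-Gevrey theory of B\'ezivin~\cite{Bezivin} and Ramis~\cite{Ramis}.
Barbe, Cano, Fortuny Ayuso and McCormick~\cite[Chapter~7]{BCFM} study the
coefficients of entire solutions through such a transform and the zeros of an
edge polynomial, and the proof in~\cite{AP} also rests on the poles of a
generating function. Theta functions occur as limits of rescaled $q$-series in
the work of Ismail~\cite{Ismail} and Zhang~\cite{Zhang}. The function $G$ in
Section~\ref{sec-zeros} and its functional equation appear, up to a change of
variable, in~\cite{B,BH}. What we add is the short route through
Lemmas~\ref{index} and~\ref{rescale}. No result of the works just cited is used
in the proofs.

\section{Proof of Theorem~\ref{coeff}}\label{sec-coeff}
Put $\alpha_n:=0$ for $n<0$. The coefficient of $z^n$ in~\eqref{eq} gives
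\begin{equation}\label{rec}
\sum_{(j,i)\in S}a_{j,i}\,q^{j(n-i)}\alpha_{n-i}=0
\quad\text{for } n>\deg b.
\end{equation}
For $x\in\N$ we write the maximum term of $f$ on the circle $|z|=|q|^{-x}$ as
\begin{equation}\label{defg}
\max_n|\alpha_n|\,|q|^{-nx}=|q|^{-g(x)},
\end{equation}
and we let $\nu(x)$ be an index at which the maximum is attained. Since $f$ is
transcendental, $\nu(x)\to\infty$. Trying $n=\nu(x)$ in the maximum for $x+1$,
and $n=\nu(x+1)$ in the maximum for $x$, we find that
\begin{equation}\label{mono}
\nu(x)\leq g(x+1)-g(x)\leq\nu(x+1).
\end{equation}

\begin{lemma}\label{index}
There is $k\in\{1,\dots,K\}$ such that $\nu(x)=\sigma_kx+\OO(1)$ as
$x\to\infty$.
\end{lemma}

\begin{proof}
Let $x$ be large and write $\nu=\nu(x)$. By the choice of $\nu$ we have
\begin{equation}\label{maxterm}
|\alpha_{\nu+h}|\leq|\alpha_\nu|\,|q|^{hx}\quad\text{for all } h\in\Z.
\end{equation}
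Choose a point $(j',i')$ of $S$ at which $j\nu-ix$ is minimal. We
take $n=\nu+i'$ in~\eqref{rec} and divide by $q^{j'\nu}\alpha_\nu$. The term
belonging to $(j',i')$ becomes $a_{j',i'}$, and estimating the others
by~\eqref{maxterm} gives
\[
|a_{j',i'}|\leq\sum_{(j,i)\in S\setminus\{(j',i')\}}
\bigl|a_{j,i}\,q^{j(i'-i)}\bigr|\cdot|q|^{(j-j')\nu-(i-i')x}.
\]
The exponents $(j-j')\nu-(i-i')x$ are non-negative, and since $S$ is finite
they cannot all be large. So there is a second point $(j'',i'')\in S$ with
\begin{equation}\label{pair}
0\leq(j''-j')\nu-(i''-i')x\leq C,
\end{equation}
where $C$ does not depend on $x$. For $x>C$ this forces $j''\neq j'$, and thus
\[
|\nu(x)-\sigma(x)x|\leq C
\quad\text{with}\quad
\sigma(x):=\frac{i''-i'}{j''-j'}.
\]

Now $\nu(x)\leq\nu(x+1)$ yields
\[
\sigma(x)-\sigma(x+1)\leq\frac{\sigma(x+1)+2C}{x}.
\]
As $\sigma(x)$ takes only finitely many values, it follows that
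$\sigma(x)\leq\sigma(x+1)$ for large $x$, and hence that $\sigma(x)$ is
eventually equal to a constant~$\sigma$. Thus $\nu(x)=\sigma x+\OO(1)$, and
$\sigma>0$ because $\nu(x)\to\infty$.

Some pair of points $(j',i')$, $(j'',i'')$ occurs for infinitely many $x$. Since
$(j\nu(x)-ix)/x\to j\sigma-i$, the choice of $(j',i')$ and~\eqref{pair} show that
both points minimize $j\sigma-i$ on $S$. They therefore lie on an edge of the
diagram with slope~$\sigma$.
\end{proof}

From now on $k$ is the index given by Lemma~\ref{index}, and we prove the three
theorems for this $k$. Since~\eqref{fine} implies~\eqref{rough}, it is the same
index as in the introduction. Put $y_n:=\alpha_n\rho^{-Nn^2}$ for $n\in\Z$.

\begin{lemma}\label{radius}
The number $\mu:=\limsup_{n\to\infty}|y_n|^{1/n}$ satisfies $0<\mu<\infty$.
\end{lemma}

\begin{proof}
Summing~\eqref{mono} and using Lemma~\ref{index} we obtain
$g(x)=\sigma_kx^2/2+\OO(x)$. Since $|\rho|^N=|q|^{1/(2\sigma_k)}$, it follows
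from~\eqref{defg} that
\[
|y_n|\leq|q|^{nx-g(x)-n^2/(2\sigma_k)},
\]
with equality for $n=\nu(x)$. If $n=\sigma_kx+\OO(1)$, then the exponent is
$\OO(n)$. The choice $x=\lfloor n/\sigma_k\rfloor$ thus gives $\mu<\infty$, and
the choice $n=\nu(x)$ gives $\mu>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coeff}]
Since $q=\rho^{2M}$, the terms of~\eqref{rec} are
\[
a_{j,i}\,q^{j(n-i)}\alpha_{n-i}=\rho^{Nn^2}c_{j,i}\,\rho^{2n(Mj-Ni)}y_{n-i}.
\]
On $S$, the integer $Mj-Ni$ attains its minimum $E$ exactly at the points
of~$S_k$. Dividing~\eqref{rec} by $\rho^{Nn^2+2En}$ we therefore obtain
\[
\sum_{(j,i)\in S_k}c_{j,i}\,y_{n-i}
=\OO\Bigl(|\rho|^{2n}\max_{(j,i)\in S}|y_{n-i}|\Bigr).
\]
The left side is the $n$-th Taylor coefficient of $z^{d(j_{k-1})}P_k(z)Y(z)$,
where
\[
Y(z):=\sum_{n=0}^\infty y_nz^n.
\]
By Lemma~\ref{radius}, the series $Y$ has the finite, positive radius of
convergence $1/\mu$, while that of $P_kY$ converges in the larger disk
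$D:=\{z\colon|z|<1/(|\rho|^2\mu)\}$. So $Y$ extends meromorphically to $D$, with
poles only at points $1/\lambda_j$, of order at most $m_j$. At least one pole
lies on the circle of convergence $|z|=1/\mu$. In particular, $\mu$ is one of
the numbers $|\lambda_j|$.

For $j\in J$ the principal part of $Y$ at $1/\lambda_j$ is a linear combination
of the functions
\[
\frac{1}{(1-\lambda_jz)^s}=\sum_{n=0}^\infty\binom{n+s-1}{s-1}\lambda_j^nz^n,
\qquad 1\leq s\leq m_j.
\]
Its coefficients thus have the form $Q_j(n)\lambda_j^n$ with
$\deg Q_j\leq m_j-1$, and $Q_j\not\equiv0$ if $1/\lambda_j$ is a pole.
By~\eqref{delta}, the closed disk $|z|\leq1/\delta$ lies in $D$ and contains no
poles of $Y$ other than those on $|z|=1/\mu$. Subtracting these principal parts
from $Y$ leaves a function holomorphic in a neighborhood of this closed disk.
Its Taylor coefficients are $\OO(\delta^n)$, which is~\eqref{asymp}.
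\end{proof}

\section{Proof of Theorem~\ref{growth}}\label{sec-growth}
Number the $\lambda_j$ so that $1\in J$ and $\deg Q_1=\kappa$. For $j\in J$ let
$\gamma_j$ be the coefficient of $n^\kappa$ in $Q_j(n)$, and put
\[
p:=\rho^N,\qquad
\omega_j:=\frac{\lambda_j}{\lambda_1},\qquad
u_n:=\sum_{j\in J}\gamma_j\omega_j^n\quad(n\in\Z).
\]
Since $|\omega_j|=1$, the sequence $(u_n)$ is bounded. It also satisfies
\begin{equation}\label{block}
\max_{0\leq h<M}|u_{n+h}|\geq c\quad\text{for all } n\in\Z,
\end{equation}
with some $c>0$. Indeed, if we write
$\prod_{j\in J\setminus\{1\}}(w-\omega_j)=\sum_{h=0}^{M-1}\beta_hw^h$, then
\[
\sum_{h=0}^{M-1}\beta_hu_{n+h}=\gamma_1\prod_{j\in J\setminus\{1\}}(1-\omega_j)
\]
is a non-zero number independent of $n$.

For $n\in\N$ and $w\in\C\setminus\{0\}$ we compare the functions
\[
F_n(w):=\frac{p^{n^2}}{n^\kappa w^n}\,f\!\left(\frac{w}{\lambda_1p^{2n}}\right)
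\quad\text{and}\quad
G_n(w):=\sum_{h\in\Z}u_{n+h}\,p^{h^2}w^h.
\]
Let $\delta$ be as in Theorem~\ref{coeff} and $\tau:=\delta/\mu$. Put
$\varepsilon_n:=\tau^n$ if $\kappa=0$ and $\varepsilon_n:=1/n$ if $\kappa\geq1$.

\begin{lemma}\label{rescale}
As $n\to\infty$ we have $F_n=G_n+\OO(\varepsilon_n)$, uniformly on compact
subsets of $\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Inserting $f(z)=\sum_{s\in\Z}y_sp^{s^2}z^s$ and putting $s=n+h$ gives
\[
F_n(w)=\sum_{h\in\Z}n^{-\kappa}y_{n+h}\lambda_1^{-n-h}\,p^{h^2}w^h.
\]
By~\eqref{asymp},
\[
y_s\lambda_1^{-s}=\sum_{j\in J}Q_j(s)\omega_j^s+\OO(\tau^s).
\]
This holds uniformly for all $s\in\Z$, since for $s<0$ the left side vanishes
and $\tau^s$ grows exponentially as $s\to-\infty$. Next,
$n^{-\kappa}Q_j(n+h)-\gamma_j$ is zero if $\kappa=0$, and it is
$\OO((1+|h|)^\kappa/n)$ by the binomial theorem if $\kappa\geq1$. Hence
\[
n^{-\kappa}y_{n+h}\lambda_1^{-n-h}-u_{n+h}
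=\OO\Bigl(\varepsilon_n\bigl((1+|h|)^\kappa+\tau^h\bigr)\Bigr),
\]
uniformly for $n\in\N$ and $h\in\Z$. The lemma follows, because the sum
$\sum_{h\in\Z}((1+|h|)^\kappa+\tau^h)|p|^{h^2}|w|^h$ is bounded on compact
subsets of $\C\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $1\leq R\leq|p|^{-2}$. Then $M(R,G_n)$ is bounded above because $(u_n)$ is
bounded, and $M(R,G_n)\geq c|p|^{M^2}$ by~\eqref{block} and Cauchy's inequality.
Lemma~\ref{rescale} now gives $\log M(R,F_n)=\OO(1)$ as $n\to\infty$, uniformly
in~$R$.

For large $r$ write $\mu r=|p|^{-2x}$ with $x$ real, and take
$n=\lfloor x\rfloor$ and $R=|p|^{-2(x-n)}$. By the definition of $F_n$,
\[
M(r,f)=n^\kappa|p|^{-n^2}R^n\,M(R,F_n)=n^\kappa|p|^{-x^2+(x-n)^2}M(R,F_n).
\]
Thus $\log M(r,f)=-x^2\log|p|+\kappa\log x+\OO(1)$. This is~\eqref{fine}, since
\[
\log|p|=\frac{\log|q|}{2\sigma_k}
\quad\text{and}\quad
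x=\frac{\sigma_k\log\mu r}{-\log|q|}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{zeros}}\label{sec-zeros}
Put $T:=LM$, so that $p^{2T}=q^{LN}$. By hypothesis, $\omega_j^T=1$ for
$j\in J$. Hence $(u_n)$ has period $T$, and all the functions $G_{Tn}$ are equal
to
\[
G(w):=\sum_{h\in\Z}u_h\,p^{h^2}w^h.
\]
By~\eqref{block} we have $G\not\equiv0$. Replacing $h$ by $h+T$ in the series
for $G(p^{-2T}w)$ shows that
\begin{equation}\label{func}
G(q^{-LN}w)=p^{-T^2}w^TG(w).
\end{equation}
Choose $R>0$ such that $G$ has no zero of modulus $R$, and let
\[
\Omega:=\{w\colon R\leq|w|<R|q|^{-LN}\}.
\]
By~\eqref{func}, $G$ has no zero on the outer boundary circle of $\Omega$
either, and its winding number along that circle exceeds the one along the
inner circle by~$T$. The argument principle shows that $G$ has exactly $T$ zeros
$w_1,\dots,w_T$ in $\Omega$, listed with multiplicity. Let $e_t\leq T$ be the
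multiplicity of~$w_t$.

By Lemma~\ref{rescale} and Hurwitz's theorem, for all large $n$, say
$n\geq n_0$, the function $F_{Tn}$ also has exactly $T$ zeros
$w_{n,1},\dots,w_{n,T}$ in $\Omega$, and they can be numbered so that
$w_{n,t}\to w_t$. Using Lemma~\ref{rescale} once more we obtain
\[
|w_{n,t}-w_t|^{e_t}=\OO\bigl(|G(w_{n,t})|\bigr)
=\OO\bigl(|G(w_{n,t})-F_{Tn}(w_{n,t})|\bigr)=\OO(\varepsilon_{Tn}).
\]
By the definition of $F_{Tn}$, the zeros of $f$ in the annulus
$\lambda_1^{-1}q^{-LNn}\Omega$ are therefore precisely the points
\begin{equation}\label{z3}
z_{n,t}:=\frac{w_{n,t}}{\lambda_1}\,q^{-LNn}
=A_tq^{-LNn}\Bigl(1+\OO\bigl(\varepsilon_{Tn}^{1/e_t}\bigr)\Bigr),
\qquad 1\leq t\leq T,
\end{equation}
where $A_t:=w_t/\lambda_1$.

These annuli, for $n\geq n_0$, partition the complement of a disk. We place the
finitely many zeros in that disk at the beginning of the first sequence and
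renumber each sequence to start at $n=1$. This multiplies each $A_t$ by a power
of $q^{LN}$ and preserves the form of the error term. Thus~\eqref{z1} holds. If
$m_j=1$ for all $j\in J$, then $\kappa=0$ and
$\varepsilon_{Tn}^{1/e_t}=\tau^{Tn/e_t}\leq\tau^n=(\delta/\mu)^n$, which
gives~\eqref{z2}.\qed

\begin{remark}
Formula~\eqref{z3} contains the refinement of~\eqref{z2} in terms of
multiplicities that is indicated in \cite[Section~4]{B}. For $\kappa\geq1$ it
gives the relative error $\OO(n^{-1/e_t})$ in~\eqref{z1}. Moreover, the
hypothesis of Theorem~\ref{zeros} was used only to make $(u_n)$ periodic, so it
is needed only for those $j\in J$ with $\deg Q_j=\kappa$.
\end{remark}

\end{document}
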